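\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath,xspace,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{redr}{Reduction Rule}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\vc}{\mathsf{vc}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rvc}{\textsc{Rank Vertex Cover}\xspace}
\newcommand{\vclp}{\textsc{Vertex Cover Above LP}\xspace}
\newcommand{\vcmm}{\textsc{Vertex Cover Above MM}\xspace}
\newcommand{\oct}{\textsc{Odd Cycle Transversal}\xspace}
\newcommand{\asat}{\textsc{Almost 2-SAT}\xspace}

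\title{A Near-Cubic Algebraic Compression for\\ Vertex Cover Above LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meesum, Panolan, Saurabh and Zehavi gave a randomized compression of \vclp into \rvc of size $\tO(k^7)$, and results of Kratsch and Wahlstr\"om imply a compression of size $\tO(k^4)$. We give a randomized compression of size $\tO(k^3)$. Its output is an instance of \rvc whose matrix is the identity, that is, an ordinary instance of \textsc{Vertex Cover}. The same bound holds for \asat, and for \oct the method gives size $\tO(k^{5/2})$. The compression assigns a linear subspace to every vertex. Edges along which the dimension changes a lot can be made few, and the remaining edges are replaced by a small system of short linear equations.
\end{abstract}

\section{Introduction}

In Parameterized Complexity, the power of preprocessing is measured by the size to which an instance can be shrunk, as a function of its parameter $k$. A {\em compression} of size $f(k)$ is a polynomial-time algorithm that turns an instance into an equivalent instance, of a possibly different problem, with at most $f(k)$ bits. If the two problems coincide, it is called a {\em kernelization}. We place no restriction on the parameter of the output beyond the bound on its size. A {\em randomized} compression may output a non-equivalent instance with a small probability $\varepsilon$.

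For \textsc{Vertex Cover} parameterized by the solution size, the right exponent is known. There is a kernel with $\OO(k^2)$ edges~\cite{Buss}, and there is no compression of size $\OO(k^{2-c})$, for any $c>0$, unless NP $\subseteq$ co-NP/poly~\cite{DvM}. Much less is known when the parameter is the excess of the solution size over a lower bound. Let $\vc(G)$, $\lp(G)$ and $\mu(G)$ denote the vertex cover number, the fractional vertex cover number and the matching number of a graph $G$. Given $G$ and $k$, \vclp asks whether $\vc(G)\le\lp(G)+k$, and \vcmm asks whether $\vc(G)\le\mu(G)+k$. Both are solvable in time $2.3146^k\cdot|V(G)|^{\OO(1)}$~\cite{LNRRS}. Up to a linear change of the parameter, they are equivalent to each other and to \asat, which asks whether a 2-CNF formula has an assignment violating at most $k$ clauses~\cite{RRS,KW}. They also generalize \oct, which asks whether deleting at most $k$ vertices makes a graph bipartite.

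The first polynomial compressions of these problems, all randomized, are due to Kratsch and Wahlstr\"om. They obtained size $\tO(k^{4.5})$ for \oct~\cite{KWoct}, and size $\tO(k^6)$ for \asat and hence for \vclp~\cite{KW}. Meesum, Panolan, Saurabh and Zehavi~\cite{MPSZ} compressed \vclp into \rvc, with size $\tO(k^7+k^{4.5}\log(1/\varepsilon))$. In that problem, which goes back to Lov\'asz~\cite{Lovasz}, the vertices of a graph index the columns of a matrix, and one asks for a vertex cover whose columns have rank at most a given number.

All of these algorithms start from an approximate solution. The journal version of~\cite{KW} gives an $\OO(\sqrt{\log\mathrm{OPT}})$-approximation for \asat, building on~\cite{ACMM}. Starting from it, the two compressions of Kratsch and Wahlstr\"om have size $\tO(k^3)$ for \oct and $\tO(k^4)$ for \vclp. To our knowledge, these are the best bounds that follow from the literature. In another direction, Koana and Kumabe~\cite{KK} recently obtained deterministic polynomial kernels for these problems. Their kernel for \oct has $\OO(k^{12})$ vertices and edges.

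\medskip
\noindent
{\bf Our Results and Methods.} We lower both exponents. Throughout, $\tO(f)$ stands for $f\cdot\log^{\OO(1)}f$, and graphs and matrices are encoded by listing their edges and their non-zero entries.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an instance $(G,k)$ of \vclp and $0<\varepsilon\le1/2$, runs in time polynomial in the size of the instance and in $\log(1/\varepsilon)$, and outputs an instance of \rvc of bit length $\tO(k^3\log(1/\varepsilon))$ that is equivalent to $(G,k)$ with probability at least $1-\varepsilon$. The matrix of the output is an identity matrix.
\end{theorem}

\begin{theorem}\label{thm:oct}
The same holds for \oct with bit length $\tO(k^{5/2}\log(1/\varepsilon))$.
\end{theorem}

Theorem~\ref{thm:main} extends to \vcmm and \asat by the equivalences above. Its output is an instance of \textsc{Vertex Cover}, which reduces to each of the four problems with a linear increase in the number of vertices and edges. Hence the theorems also give randomized kernelizations of the same sizes.

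The earlier compressions store a matrix that must have the correct rank on exponentially many sets of columns, and so each entry needs $\tO(k)$ bits. In our output, the algebraic data need to be generic for just one optimal solution, and entries of $\OO(\log k)$ bits suffice.

We first pass to a cut problem in a digraph. We then label its vertices by subspaces, so that each subspace essentially contains those of the in-neighbors. An arc is {\em long} if the dimension grows a lot along it, and {\em short} otherwise. A reduction rule deletes all but a few of the long arcs. The short arcs may remain numerous, but we do not list them. Instead, we choose one vector from each subspace so that the tails of the short arcs entering any vertex receive vectors of low rank. A basis of the resulting linear relations enforces all short arcs at once.

We use several known ideas. The cut problem is a form of \textsc{Digraph Pair Cut}, and closest sets and the reduction of the number of pairs are taken from~\cite{KW,Lovasz}. Our use of tensors with two factors follows He, Li and Wahlstr\"om~\cite{HLW}, who treat acyclic digraphs. We replace their topological order by the order of vanishing of a rational function, and compute bases as for valuated matroids~\cite{DW}. Lemma~\ref{lem:prop} adapts Mason's representation of gammoids~\cite{Mason}, and the sampling step in Lemma~\ref{lem:sinks} is Karger's matroid sampling argument~\cite{Karger}. The choice of vectors in Section~\ref{sec:enc} is a linear analogue of min-wise hashing~\cite{Broder}.

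\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$, and $\F$ denotes the field of prime order $q$. Unit vectors are denoted by $\e_i$. We use the Schwartz--Zippel Lemma: a non-zero polynomial of degree $d$, over $\F$ or an extension of $\F$, vanishes with probability at most $d/q$ when its variables are chosen uniformly and independently from $\F$.

Digraphs have no loops, and $N^+(L)$ is the set of out-neighbors of vertices of $L$. Paths may have length zero, and disjoint paths share no vertex. A set $X$ is {\em linked to} a set $Z$ if $|X|=|Z|$ and there are $|X|$ disjoint paths from $X$ to $Z$. A set {\em separates $S$ from $T$} if it meets every path from $S$ to $T$; it may intersect $S$ and $T$.

\subsection{Matroids}

Let $D$ be a digraph on at most $n$ vertices, and let $S$ be a set of $r$ of its vertices. The sets to which some subset of $S$ is linked are the independent sets of a matroid on $V(D)$, the {\em gammoid} of $(D,S)$. By Menger's theorem, $\rank(T)$ is the minimum size of a set that separates $S$ from $T$.

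\begin{proposition}[\cite{Marx}]\label{prop:rep}
In randomized time polynomial in $n$ and $\log q$ one can compute vectors $a_v\in\F^r$, $v\in V(D)$, such that for every fixed independent set $T$ of the gammoid, the following holds with probability $1-n^{\OO(1)}/q$. The vectors of $T$ are linearly independent, and the vectors of every dependent set are linearly dependent.
\end{proposition}

\begin{proposition}[\cite{Edmonds}]\label{prop:edmonds}
If every subset $T$ of the ground set of a matroid satisfies $|T|\le\kappa\cdot\rank(T)$, where $\kappa$ is a positive integer, then the ground set can be partitioned into $\kappa$ independent sets.
\end{proposition}

\subsection{Vectors over Rational Functions}

Let $t$ be an indeterminate, and let $\R\subseteq\F(t)$ be the ring of rational functions with no pole at $0$. Thus $t\R$ consists of the functions that vanish at $0$. An {\em $\R$-basis} of a family of vectors in $\F(t)^d$ is a linearly independent subfamily such that every vector of the family is a combination of it with coefficients in $\R$. It has at most $d$ members.

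\begin{lemma}\label{lem:basis}
Every finite family of vectors in $\F(t)^d$ has an $\R$-basis. If the entries are given by the coefficient lists of their numerators and denominators, then one can be found in polynomial time.
\end{lemma}
\begin{proof}
After multiplying all vectors by a common denominator, the entries are polynomials. Choose a maximal independent subfamily, and fix a set of coordinates on which it forms a non-singular square matrix. Suppose that the expansion of some vector in this subfamily has a coefficient with a pole at $0$. Exchange that vector for the corresponding member of the subfamily. This multiplies the determinant by the coefficient, so its order of vanishing at $0$ decreases. The determinant is always a non-zero polynomial of polynomially bounded degree, and hence the number of exchanges is polynomial.
\end{proof}

Let $D$ be a digraph on at most $n$ vertices with a vector $\beta_v\in\F^d$ at every vertex, and let $\tau\in\{1,t\}$. To {\em propagate} $\beta$ in $D$ with factor $\tau$ means to choose independent uniform elements $c_v,c_{vw}\in\F$ for all vertices and arcs, and to solve
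\[
b_v=c_v\beta_v+\tau\sum_{vw\in E(D)}c_{vw}b_w\qquad(v\in V(D))
\]
for vectors $b_v\in\F(\tau)^d$. Here $\F(1)=\F$.

\begin{lemma}\label{lem:prop}
Let $L,C$ be disjoint vertex sets with $N^+(L)\subseteq L\cup C$. Suppose that $C$ is linked to a set $Z$ such that the vectors $\beta_z$, $z\in Z$, are linearly independent modulo $U=\mathrm{span}\{\beta_u:u\in L\}$. Then, with probability $1-\OO(n^2/q)$, the propagation has a unique solution, and for every $v\in C$ there is a linear form $\psi$ on $\F(\tau)^d$ such that
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(i)] $\psi(b_v)=1$, and $\psi(b_w)=0$ for all $w\in C\setminus\{v\}$;
\item[(ii)] if $\tau=t$, then $\psi(b_u)\in t\R$ for all $u\in L$;
\item[(iii)] if there is no arc from $L$ to $v$, then $\psi(b_u)=0$ for all $u\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the matrix with entries $c_{vw}$, and zeros for non-arcs. Both $\det(I-\tau W)$ and $\det(I-\tau W[L,L])$ are polynomials in the $c$'s of degree at most $n$ with constant term $1$. The entries of $\det(I-\tau W)b_v$ are polynomials in the $c$'s of degree at most $n$.

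Set $c_z=1$ for $z\in Z$, set $c_{vw}=1$ on the paths that link $C$ to $Z$, and set all other $c$'s to zero. Then $\det(I-\tau W)=1$, and for $v\in C$ the vector $b_v$ is a power of $\tau$ times $\beta_z$, where $z$ is the end of the path that starts at $v$. So some $|C|\times|C|$ minor of the vectors $\det(I-\tau W)b_v$, $v\in C$, taken modulo $U$, is a non-zero polynomial of degree at most $n^2$. With the stated probability, this minor and the two determinants do not vanish.

We can therefore choose $\psi$ that vanishes on $U$ and satisfies (i). The vector $y=(\psi(b_u))_{u\in L}$ then satisfies
\[
(I-\tau W[L,L])\,y=\tau W[L,\{v\}].
\]
In case (iii), the right-hand side is zero. In case (ii), the determinant of the matrix on the left equals $1$ at $t=0$, so the inverse of this matrix has entries in $\R$.
\end{proof}

\section{Compression}

In Section~\ref{sec:net} we translate the input into a {\em network}, which is a digraph with $r=\tO(k)$ sources and a set $P$ of at most $r^2$ forbidden pairs of vertices. We then compress the network in four steps. The bounds depend on a number $\rho=\tO(r+\sqrt{r|P|})$.
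\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item In Section~\ref{sec:rank}, we express the optimality of a solution by vectors of dimension $\rho$.
\item In Section~\ref{sec:vertex}, we use these vectors to label the vertices by subspaces, and we reduce the number of vertices to $\OO(r\rho)$.
\item In Section~\ref{sec:arc}, we delete arcs until the total growth in dimension along the arcs is $\OO(r^2\rho)$.
\item In Section~\ref{sec:enc}, we encode the result by a circuit of size $\tO(r^{3/2}\rho)$.
\end{enumerate}

Throughout, $n$ is an upper bound on the number of vertices of the network, and it exceeds a sufficiently large constant. {\em With high probability} means with probability $1-\OO(n^{-10})$. Except in Lemma~\ref{lem:pairs}, $q$ is a prime between $n^c$ and $2n^c$ for a sufficiently large constant $c$. If a random step fails visibly, through a singular system or a violated size bound, the algorithm outputs a fixed instance.

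\subsection{Networks}\label{sec:net}

\begin{definition}
A {\em network} $\N=(D,S,P)$ consists of a digraph $D$ with vertex set $V$, a set $S\subseteq V$ of $r$ {\em sources}, and a set $P\subseteq\binom V2$ of {\em pairs}. A set $L\subseteq V$ is {\em feasible} if it contains no pair. Its {\em boundary} is $\partial L=(S\cup N^+(L))\setminus L$. We let $\opt(\N)$ be the minimum of $|\partial L|$ over all feasible sets, and call the feasible sets that attain it {\em optimal}.
\end{definition}

We assume that $S$ and $P$ are non-empty, since otherwise $\opt(\N)=0$. Rank and independence of vertex sets refer to the gammoid of $(D,S)$. For $X\subseteq V$, let $L(X)$ be the set of vertices reachable from $S\setminus X$ in $D-X$.

\begin{observation}\label{obs}
For all $X,L\subseteq V$ we have $\partial L(X)\subseteq X$, and every path from $S$ to a vertex outside $L$ has a final segment that starts in $\partial L$ and avoids $L$.
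\end{observation}

To construct a network with few sources, we use the following result.

\begin{proposition}[\cite{KW}]\label{prop:approx}
There is a randomized polynomial-time $\OO(\sqrt{\log\mathrm{OPT}})$-approximation algorithm for finding an assignment that violates the minimum number of clauses of a 2-CNF formula.
\end{proposition}

\begin{lemma}\label{lem:net}
Given an instance $(G,k)$ of \vclp with $k\ge2$, a randomized polynomial-time algorithm achieves the following with probability at least $9/10$. It either rejects correctly, or outputs an integer $\ell$ and a network $\N$ with $r=\OO(k\sqrt{\log k})$ such that $(G,k)$ is a {\sf Yes}-instance if and only if $\opt(\N)\le\ell$. The same holds for \oct, where in addition $|P|\le r$.
\end{lemma}
\begin{proof}
By the theorem of Nemhauser and Trotter~\cite{NT}, we can pass to an induced subgraph with $\lp(G)=|V(G)|/2$ without changing $\vc(G)-\lp(G)$. Every independent set of $G$ then has at least as many neighbors as elements. The Lov\'asz--Plummer inequality $\vc(G)\ge2\lp(G)-\mu(G)$ (see~\cite{GP}) shows that $\vc(G)\le\mu(G)+2k$ in a {\sf Yes}-instance.

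Fix a maximum matching. Consider the formula with a clause $y_u\vee y_v$ for every edge $uv$, a clause $\neg y_u\vee\neg y_v$ for every matching edge $uv$, and a clause $\neg y_v$ for every unmatched vertex $v$. A vertex cover of size $\mu(G)+j$ gives an assignment that violates $j$ clauses. Conversely, an assignment that violates $j$ clauses gives a vertex cover of size at most $\mu(G)+j$: take the true vertices and one end of each uncovered edge. We run the algorithm of Proposition~\ref{prop:approx} a constant number of times, and reject unless we obtain a vertex cover $Y$ with $|Y|\le\mu(G)+\OO(k\sqrt{\log k})$.

Let $I=V(G)\setminus Y$. By Hall's theorem, we can match every $i\in I$ to a neighbor $m(i)\in Y$. The network has vertex set $Y$, and its sources are the vertices of $Y$ that are not matched in this way. It has an arc from $u$ to $m(i)$ for every neighbor $u\ne m(i)$ of $i$, and its pairs are the edges of $G[Y]$. Thus $r=2|Y|-|V(G)|\le2(|Y|-\mu(G))$.

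A vertex cover meets $Y$ in a set $Y\setminus L$ with $L$ feasible, and for a given $L$ the smallest such cover is $(Y\setminus L)\cup(N_G(L)\cap I)$. It consists of $S\setminus L$ and of one or both ends of each edge $\{i,m(i)\}$. It contains both ends exactly when $m(i)\in\partial L$. So its size is $|I|+|\partial L|$, and $\vc(G)=|I|+\opt(\N)$. We set $\ell=\lfloor\lp(G)+k\rfloor-|I|$.

For \oct, let $G'$ consist of two copies of $G$ and a perfect matching that joins each vertex to its twin. Independent sets of $G'$ correspond to pairs of disjoint independent sets of $G$, so the question is whether $\vc(G')\le\mu(G')+k$. We compute $Y$ and the network for $G'$ as above, with $m(i)$ the twin of $i$ and $\ell=\mu(G')+k-|I|$. Every pair contains a source, since otherwise the twins of its two vertices would be adjacent vertices of $I$.

Now add, for every source $s$, a new vertex $s^*$ with an arc from every $w$ such that $\{s,w\}\in P$. Then replace $P$ by the $r$ pairs $\{s,s^*\}$. If $L$ was feasible, then $L\cup\{s^*:s\in S\setminus L\}$ is feasible and has the same boundary. Conversely, let $L'$ be feasible in the new network. Remove from $L'$ all new vertices, and every source $s$ with $s^*\in\partial L'$. The result is feasible in the old network. Its boundary is no larger, as each removed source takes the place of $s^*$. Hence the optimum is unchanged.
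\end{proof}

A set $L$ is {\em closest} if $|\partial L'|>|\partial L|$ for every proper subset $L'$ of $L$. Subsets of feasible sets are feasible, so every inclusion-minimal optimal set is closest. The next two lemmas are essentially from~\cite{KW}; we include their short proofs.

\begin{lemma}\label{lem:closest}
Let $L$ be closest. Then $\partial L\cup\{u\}$ is independent for every $u\in L$. Moreover, with probability $1-n^{\OO(1)}/q$, the vectors of Proposition~\ref{prop:rep} admit a linear form $x$ on $\F^r$ with $L=\{v:x(a_v)\neq0\}$.
\end{lemma}
\begin{proof}
If $\partial L\cup\{u\}$ is dependent, then some set $X$ with $|X|\le|\partial L|$ separates $S$ from it. By Observation~\ref{obs}, $L(X)\subseteq L\setminus\{u\}$ and $|\partial L(X)|\le|\partial L|$, a contradiction. In particular $\partial L$ is independent; for $L=\emptyset$ it equals $S$.

For $v\notin L$, the set $\partial L$ separates $S$ from $\partial L\cup\{v\}$. So, with the stated probability, $a_v$ lies in the span of the vectors of $\partial L$ exactly when $v\notin L$. As $q>n$, some linear form vanishes on this span and on no $a_u$ with $u\in L$.
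\end{proof}

\begin{lemma}\label{lem:pairs}
In randomized polynomial time we can discard all but at most $r^2$ pairs so that, with high probability, $\opt(\N)$ does not change.
\end{lemma}
\begin{proof}
Use a prime $q\ge4^n$ with $\OO(n)$ bits, so that Lemma~\ref{lem:closest} holds for all closest sets at once. Order each pair $\{u,w\}$ arbitrarily, and keep a set of pairs whose tensors $a_u\otimes a_w$ form a basis of the span of all these tensors. Let $L$ be a closest optimal set of the new network, and let $x$ be its linear form. Then $x\otimes x$ vanishes on the basis, and hence on the tensors of all pairs. So $L$ is feasible in the old network.
\end{proof}

\subsection{Rank Reduction}\label{sec:rank}

From now on $|P|\le r^2$. We set
\[
\kappa=\left\lceil\sqrt{|P|/r}\right\rceil,\qquad
m=\left\lceil 11\,\frac{|P|}{\kappa}\ln n\right\rceil,\qquad
\rho=2m+(\kappa+1)r=\OO\big((r+\sqrt{r|P|})\log n\big).
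\]
We want to apply Lemma~\ref{lem:prop} to an optimal set and its boundary. Giving a separate coordinate to every vertex that lies in a pair would allow this in dimension $2|P|$. The next lemma lowers the dimension to $\rho$. Only a sample of the vertices get their own coordinates, and the others are represented through their partners in the pairs.

\begin{lemma}\label{lem:sinks}
In randomized polynomial time we can compute vectors $\beta_v\in\F^\rho$, $v\in V$, such that for every fixed optimal set $L$ the following holds with high probability. In $D-L$, the set $\partial L$ is linked to a set $Z$ such that the vectors $\beta_z$, $z\in Z$, are linearly independent modulo $\mathrm{span}\{\beta_u:u\in L\}$.
\end{lemma}
\begin{proof}
Draw $m$ pairs uniformly and independently, and call their vertices {\em sampled}. Compute vectors $a_v$ by Proposition~\ref{prop:rep}. For every pair $\{u,w\}$, choose independent uniform vectors $\lambda_{uw},\lambda_{wu}\in\F^{\kappa+1}$, and let
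\[
\gamma_u=\sum_{w:\,\{u,w\}\in P}\lambda_{uw}\otimes a_w .
\]
Give each sampled vertex $u$ its own unit vector $\e_u\in\F^{2m}$. We let $\beta_u=(\e_u,\gamma_u)$ if $u$ is sampled, and $\beta_u=(0,\gamma_u)$ otherwise. Fix an optimal set $L$, and let $C=\partial L$.

\paragraph*{Step 1: The pairs that meet $L$.}
Let $J$ be the set of these pairs. Write $p\in J$ as $\{u_p,w_p\}$ with $u_p\in L$ and $w_p\notin L$. Defining the rank of $J'\subseteq J$ as the rank of $\{w_p:p\in J'\}$ makes $J$ a matroid. Choose $J^*\subseteq J$ that maximizes $|J^*|-\kappa\cdot\rank(J^*)$.

Suppose that the members of $J^*$ drawn so far have rank $\rank(J^*)-\delta$, and let $J'$ be the subset of $J^*$ that they span. The choice of $J^*$ gives $|J^*\setminus J'|\ge\kappa\delta$. So the next draw decreases $\delta$ with probability at least $\kappa\delta/|P|$. After all draws, the expectation of $\delta$ is at most $r(1-\kappa/|P|)^m\le n^{-10}$. Hence, with high probability, $\{w_p:p\in J^*\}$ has a basis $B$ that consists of sampled vertices. Note that $B\cap L=\emptyset$.

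The choice of $J^*$ also gives $|J'|\le\kappa(\rank(J'\cup J^*)-\rank(J^*))$ for all $J'\subseteq J\setminus J^*$. Apply Proposition~\ref{prop:edmonds} to the matroid obtained by contracting $J^*$. We get a partition of $J\setminus J^*$ into sets $J_1,\dots,J_\kappa$ such that, for every $j$, the vertices of $B$ and the vertices $w_p$, $p\in J_j$, are distinct and form an independent set.

\paragraph*{Step 2: The paths.}
Build an auxiliary digraph from $D-L$ and a disjoint copy of $D$ with all arcs reversed. We mark vertices and sets of the copy by a prime. For every $u\notin L$ and every pair $\{u,w\}$, add the arc $uw'$. We claim that there are $|C|+|B|$ disjoint paths from $C\cup B'$ to $B\cup S'$.

Suppose not. By Menger's theorem, there are $X_1\subseteq V\setminus L$ and $X_2\subseteq V$ with $|X_1|+|X_2|<|C|+|B|$ such that $X_1\cup X_2'$ meets all such paths. Let $H$ be the set of vertices that form a pair with some vertex of $L(X_1)\setminus L$.

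By Observation~\ref{obs}, $X_1$ separates $S$ from $B$ in $D$. Also, $X_2$ separates $S$ from $B\cup H$ in $D$. For $B$, this follows by reversing a path. For $w\in H$, take a partner $u\in L(X_1)\setminus L$ of $w$. By Observation~\ref{obs}, some path from $C$ to $u$ avoids $L\cup X_1$. It can be continued by the arc $uw'$ and by the reverse of any path from $S$ to $w$, so the latter path meets $X_2$. Submodularity now gives
\[
\rank(X_1\cup H)\le\rank(X_1\cup B)+\rank(B\cup H)-|B|\le|X_1|+|X_2|-|B|<|C|.
\]
So some set $X$ with $|X|<|C|$ separates $S$ from $X_1\cup H$. Then $L(X)\subseteq L(X_1)\setminus H$. A pair contained in $L(X)$ would have a vertex outside $L$, and its other vertex would then lie in $H$. Hence $L(X)$ is feasible, and $|\partial L(X)|<|C|$. This contradicts the optimality of $L$ and proves the claim.

Let $Z$ consist of the last vertices in $D-L$ of the paths that start in $C$. Then $C$ is linked to $Z$ in $D-L$. Each of these paths either ends in $B$ or leaves $D-L$ by an arc $u_iw_i'$. The parts of all $|C|+|B|$ paths inside the copy show that the vertices of $B$ and the vertices $w_i$ are distinct and form an independent set.

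\paragraph*{Step 3: Linear independence.}
The $\kappa+1$ independent sets found in Steps 1 and 2 do not depend on the vectors $a_v$ or $\lambda_{uw}$. With high probability, the conclusion of Proposition~\ref{prop:rep} holds for all of them. Consider the three families
\[
\e_j\otimes a_w\ \ (j\in[\kappa+1],\,w\in B),\qquad
\lambda_{u_pw_p}\otimes a_{w_p}\ \ (p\in J\setminus J^*),\qquad
\gamma_{u_i}\ \ (\text{all }i).
\]
Set $\lambda_{u_pw_p}=\e_j$ for $p\in J_j$, set $\lambda_{u_iw_i}=\e_{\kappa+1}$, and set all other $\lambda$'s to zero. These choices are consistent because $u_p\in L$ and $u_i\notin L$, and they make the three families jointly independent. By the Schwartz--Zippel Lemma, the same holds for random $\lambda$'s with high probability.

The first two families span $\gamma_u$ for every $u\in L$, since the vectors of $B$ span $a_{w_p}$ for every $p\in J^*$. Now suppose that a combination of the vectors $\beta_z$, $z\in Z$, lies in $\mathrm{span}\{\beta_u:u\in L\}$. For $z\in Z\cap B$, the coordinate $\e_z$ shows that the coefficient of $\beta_z$ is zero. The second component then shows that the remaining coefficients are zero.
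\end{proof}

\subsection{Vertex Reduction}\label{sec:vertex}

\begin{definition}
A {\em labeling} of a network assigns subspaces $A_v\subseteq\hat A_v\subseteq\F^r$ to every vertex $v$, such that $A_u\subseteq\hat A_v$ for every arc $uv$. We write $h(v)=\dim A_v$ and $\hat h(v)=\dim\hat A_v$. The {\em drop} of the labeling is $\sum_v(\hat h(v)-h(v))$. The labeling {\em captures} a set $L$ if there is a linear form $x$ on $\F^r$ with $L=\{v:x(A_v)\neq\{0\}\}$.
\end{definition}

\begin{lemma}\label{lem:label}
In randomized polynomial time we can compute a labeling with drop at most $r\rho$ that, with high probability, captures an optimal set.
\end{lemma}
\begin{proof}
Compute vectors $a_v$ by Proposition~\ref{prop:rep} and vectors $\beta_v$ by Lemma~\ref{lem:sinks}. Propagate $\beta$ in $D$ with factor $t$ to obtain vectors $b_v$. Start with $A_v=\mathrm{span}\{a_v\}$, and repeat the following round until it enlarges no $A_v$.
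\begin{enumerate}
\item For every $v$, let $\hat A_v=A_v+\sum_{uv\in E(D)}A_u$, and choose a basis $\alpha_{v,1},\alpha_{v,2},\dots$ of $\hat A_v$.
\item Compute an $\R$-basis of the family of all tensors $\alpha_{v,i}\otimes b_v$, and let $\mathcal B$ be its set of indices.
\item For every $(v,i)\notin\mathcal B$, write
\begin{equation}\label{eq:exp}
\alpha_{v,i}\otimes b_v=\sum_{(w,j)\in\mathcal B}\theta_{w,j}\,\alpha_{w,j}\otimes b_w,\qquad\theta_{w,j}\in\R,
\end{equation}
and add to $A_v$ the vector $\alpha^*_{v,i}=\alpha_{v,i}-\sum_{j:\,(v,j)\in\mathcal B}\theta_{v,j}(0)\,\alpha_{v,j}$.
\end{enumerate}
There are at most $nr+1$ rounds. For a fixed $v$, the vectors $\alpha^*_{v,i}$ of one round are linearly independent, and in the last round they already lie in $A_v$. So $\hat h(v)-h(v)$ is at most the number of indices $(v,j)\in\mathcal B$, and the drop is at most $|\mathcal B|\le r\rho$.

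Fix a closest optimal set $L$, and let $C=\partial L$. With high probability, Lemma~\ref{lem:closest} provides a form $x$, and Lemmas~\ref{lem:sinks} and~\ref{lem:prop} provide a form $\psi_v$ for every $v\in C$. For $v\in L$ we always have $x(A_v)\ne\{0\}$, since $a_v\in A_v$. We show by induction on the rounds that $x$ vanishes on $A_v$ for all $v\notin L$. This holds initially.

If $w\notin L\cup C$, then $w$ and its in-neighbors lie outside $L$. So $x$ vanishes on $\hat A_w$, and in particular on the vectors added to $A_w$. Now let $v\in C$, and apply $x\otimes\psi_v$ to~\eqref{eq:exp}. The terms with $w\notin L\cup C$ vanish because of $x$. The terms with $w\in C\setminus\{v\}$ vanish because of $\psi_v$. The terms with $w\in L$ lie in $t\R$. Setting $t=0$ leaves only the terms with $w=v$, and gives $x(\alpha^*_{v,i})=0$.
\end{proof}

We call a reduction rule {\em safe} if, whenever the labeling captures an optimal set, the rule preserves $\opt(\N)$ and leaves a labeling that captures an optimal set.

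\begin{redr}[Vertex Bypass]\label{rr:bypass}
Let $v$ be a vertex with $A_v=\hat A_v$ that is not a source and lies in no pair. Add the arc $uw$ for every in-neighbor $u$ and every out-neighbor $w\neq u$ of $v$, and delete $v$.
\end{redr}

\begin{lemma}
Reduction Rule~\ref{rr:bypass} is safe.
\end{lemma}
\begin{proof}
Every new arc $uw$ satisfies $A_u\subseteq\hat A_v=A_v\subseteq\hat A_w$, so we still have a labeling. Given a feasible set of the new network, add $v$ to it if it contains an in-neighbor of $v$. This gives a feasible set of the old network with no larger boundary, so the optimum does not decrease.

Let $L$ be an optimal set captured through a form $x$. If an in-neighbor of $v$ lies in $L$, then $x$ does not vanish on $\hat A_v=A_v$, and hence $v\in L$. So the new boundary of $L\setminus\{v\}$ is contained in $\partial L$. Thus $L\setminus\{v\}$ is optimal, and it is captured through $x$.
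\end{proof}

\begin{corollary}\label{cor:vertices}
After applying Lemma~\ref{lem:label} and then Reduction Rule~\ref{rr:bypass} exhaustively, the network has at most $r+2|P|+r\rho=\OO(r\rho)$ vertices.
\end{corollary}

\subsection{Arc Reduction}\label{sec:arc}

We keep the labeling fixed from now on. The {\em length} of an arc $uv$ is $\hat h(v)-h(u)\ge0$. For $j\in[r]$, let
\[
E_j=\{uv\in E(D):h(u)<j\le\hat h(v)\},\qquad H_j=\{v\in V:h(v)<j\le\hat h(v)\}.
\]
Then $\sum_j|E_j|$ is the total length of the arcs, and $\sum_j|H_j|$ is the drop. A path must visit $H_j$ between any two arcs of $E_j$. We exploit this by giving the vertices of $H_j$ their own coordinates.

Let $D_j$ be the digraph on $V_j=\{v:\hat h(v)\ge j\}$ that consists of the arcs $vw$ of $D$ with $h(v)\ge j$. These are exactly the arcs of $D$ with their tail in $V_j\setminus H_j$, and their heads lie in $V_j$. No arc of $E_j$ belongs to $D_j$.

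\begin{redr}[Arc Deletion]\label{rr:arc}
Suppose that $|E_j|>r(\rho+|H_j|)$ for some $j\in[r]$. Do the following with fresh random choices.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item Compute vectors $\beta_v$ for the current network by Lemma~\ref{lem:sinks}. For $v\in V_j$, let $\beta^j_v\in\F^{\rho+|H_j|}$ be $(\beta_v,\e_v)$ if $v\in H_j$, and $(\beta_v,0)$ otherwise. Propagate $\beta^j$ in $D_j$ with factor $1$ to obtain vectors $b_v$.
\item Place $\e_s\in\F^r$ at every source $s$, and the zero vector elsewhere. Propagate these vectors in the reverse of $D$ with factor $t$ to obtain vectors $g_v$.
\item Compute an $\R$-basis of the tensors $g_u\otimes b_v$, $uv\in E_j$, and delete one arc of $E_j$ that is not selected.
\end{enumerate}
\end{redr}

The tensors lie in a space of dimension $r(\rho+|H_j|)$, so an unselected arc exists.

\begin{lemma}\label{lem:arc}
With probability $1-\OO(n^{-8})$, an application of Reduction Rule~\ref{rr:arc} is safe.
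\end{lemma}
\begin{proof}
Deleting an arc preserves the labeling and enlarges no boundary. So it suffices to show that every arc $uv\in E_j$ whose deletion decreases the optimum is selected with high probability.

Let $L$ be a closest optimal set of the network without $uv$, and let $C$ be its boundary in that network. The boundary of $L$ in $\N$ is contained in $C\cup\{v\}$, and it has size at least $\opt(\N)>|C|$. Therefore $u\in L$ and $v\notin L\cup C$, the arc $uv$ is the only arc from $L$ to $V\setminus(L\cup C)$, and $L$ is optimal in $\N$ with boundary $C\cup\{v\}$. We construct one linear form for each factor of the tensors.

By Lemma~\ref{lem:sinks}, $C\cup\{v\}$ is linked in $D-L$ to a set $Z$ as described there. Keep the paths that start in $V_j$, and stop each of them at its first vertex in $H_j$, if it has one. The resulting paths lie in $D_j$, and they end in $H_j\setminus L$ or in $Z$. The vectors $\beta^j$ of their ends are independent modulo those of $L\cap V_j$, since each end in $H_j$ has its own coordinate. Apply Lemma~\ref{lem:prop} in $D_j$ to the sets $L\cap V_j$ and $(C\cup\{v\})\cap V_j$. As $D_j$ has no arc from $L$ to $v$, we obtain a form $\psi$ over $\F$ with
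\[
\psi(b_v)=1,\qquad\psi(b_w)=0\quad\text{for all }w\in(L\cup C)\cap V_j.
\]

By Lemma~\ref{lem:closest}, applied without the arc $uv$, the set $C\cup\{u\}$ is linked to a subset of $S$ in the reverse of $D$. The set $Q=V\setminus(L\cup C)$ contains no source, and all its in-neighbors in $D$ lie in $Q\cup C\cup\{u\}$. Apply Lemma~\ref{lem:prop} in the reverse of $D$ to the sets $Q$ and $C\cup\{u\}$. We obtain a form $\varphi$ over $\F(t)$ with
\[
\varphi(g_u)=1,\qquad\varphi(g_w)\in t\R\quad\text{for all }w\notin L.
\]

The form $\varphi\otimes\psi$ takes the value $1$ on the tensor of $uv$. Let $u'v'$ be any other arc of $E_j$. If $u'\in L$, then $v'\in L\cup C$, and so $\psi(b_{v'})=0$. If $u'\notin L$, then $\varphi(g_{u'})\in t\R$ and $\psi(b_{v'})\in\F$. In both cases the value on the tensor of $u'v'$ lies in $t\R$. So the tensor of $uv$ is not a combination of the other tensors with coefficients in $\R$, and every $\R$-basis contains it.
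\end{proof}

The rule is applied at most $n^2$ times, and $\sum_jr(\rho+|H_j|)\le2r^2\rho$. This gives the following.

\begin{corollary}\label{cor:arcs}
With probability $1-\OO(n^{-6})$, the exhaustive application of Reduction Rule~\ref{rr:arc} is safe. Afterwards, the total length of the arcs is at most $2r^2\rho$.
\end{corollary}

\subsection{Encoding}\label{sec:enc}

Let $\sigma=\lceil\sqrt r\,\rceil$. An arc is {\em short} if its length is at most $\sigma$, and {\em long} otherwise. By Corollary~\ref{cor:arcs}, there are $\OO(r^{3/2}\rho)$ long arcs. It remains to enforce the short arcs without listing them.

\begin{lemma}\label{lem:enc}
Suppose that $\N$ has $\OO(r\rho)$ vertices, that its labeling captures an optimal set, and that the total length of its arcs is $\OO(r^2\rho)$. Given $\ell$, we can compute in randomized polynomial time a Boolean circuit of size $r^{3/2}\rho\cdot\log^{\OO(1)}n$ that, with high probability, is satisfiable if and only if $\opt(\N)\le\ell$.
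\end{lemma}
\begin{proof}
Let $L$ be an optimal set captured through a form $x$. Choose independent uniform linear forms $f_1,\dots,f_r$ on $\F^r$. Let $K_i$ be the common kernel of $f_1,\dots,f_i$, and let $K_i=\F^r$ for $i\le0$. With high probability, the following two statements hold.
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item For every $v\in V$, the forms $f_1,\dots,f_{\hat h(v)}$ are linearly independent on $\hat A_v$.
\item For every $u\in L$, the forms $x,f_1,\dots,f_{h(u)-1}$ are linearly independent on $A_u$.
\end{itemize}
For every vertex $u$ with $h(u)\ge1$, choose a non-zero vector $z_u\in A_u\cap K_{h(u)-1}$. If $h(u)=0$, let $z_u=0$. By the second statement, $x(z_u)\ne0$ if and only if $u\in L$.

If $uv$ is short, then
\[
z_u\in\hat A_v\cap K_{\hat h(v)-\sigma-1}.
\]
By the first statement, this space has dimension at most $\sigma+1$. So, among the tails of the short arcs entering $v$, we can choose a set $T_v$ of at most $\sigma+1$ vertices whose vectors span the vectors of all these tails.

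Introduce a variable $\xi_u\in\F$ for every vertex $u$. For every short arc $uv$, write $z_u=\sum_{w\in T_v}\eta_wz_w$, and form the equation
\begin{equation}\label{eq:short}
\xi_u=\sum_{w\in T_v}\eta_w\xi_w .
\end{equation}
Let $\mathcal E$ be a maximal linearly independent set of these equations. It has at most $|V|$ members, each with at most $\sigma+2$ terms. Call an arc $uv$ {\em listed} if it is long or $u\in T_v$.

The input of the circuit encodes a vector $\xi\in\F^V$ and a set $X\subseteq V$. With $L_\xi=\{u:\xi_u\ne0\}$, the circuit checks that
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(a)] $\xi$ satisfies the equations of $\mathcal E$;
\item[(b)] $L_\xi$ contains no pair;
\item[(c)] $L_\xi\cup X$ contains all sources, and the head of every listed arc whose tail lies in $L_\xi$;
\item[(d)] $|X|\le\ell$.
\end{enumerate}
This takes $\OO(|V|\sigma+|P|+r^{3/2}\rho)=\OO(r^{3/2}\rho)$ operations on numbers of $\OO(\log n)$ bits.

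If $\opt(\N)\le\ell$, then the circuit accepts $\xi_u=x(z_u)$ and $X=\partial L$. Conversely, suppose that it accepts $\xi$ and $X$. By (a), $\xi$ satisfies~\eqref{eq:short} for every short arc. So if $uv$ is short and $u\in L_\xi$, then some $w\in T_v$ lies in $L_\xi$, and $v\in L_\xi\cup X$ by (c). Sources and long arcs are covered by (c) directly. Hence $\partial L_\xi\subseteq X$, and (b) and (d) give $\opt(\N)\le\ell$.
\end{proof}

We now combine the steps.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:oct}]
If $k\le\max\{1,\log|V(G)|\}$, the algorithm of~\cite{LNRRS} solves the instance in polynomial time. Otherwise, Lemmas~\ref{lem:net} and~\ref{lem:pairs} either reject, or give a network with $\OO(|V(G)|)$ vertices, $r=\tO(k)$ sources and at most $r^2$ pairs. For \oct it has at most $r$ pairs.

Since $\log n=\OO(k)$, Corollary~\ref{cor:vertices} reduces the number of vertices to $k^{\OO(1)}$. We discard the labeling, reset $n$ to $k^{\OO(1)}$, and redefine $q$ and $\rho$ accordingly. Then we apply Corollary~\ref{cor:vertices} again, followed by Corollary~\ref{cor:arcs} and Lemma~\ref{lem:enc}. The result is a circuit of size
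\[
r^{3/2}\rho\cdot\log^{\OO(1)}k=\big(r^{5/2}+r^2\sqrt{|P|}\big)\cdot\log^{\OO(1)}k .
\]
This is $\tO(k^3)$ for \vclp and $\tO(k^{5/2})$ for \oct. We represent a rejection by an unsatisfiable circuit. With probability at least $2/3$, the circuit is satisfiable exactly when $(G,k)$ is a {\sf Yes}-instance.

Run the construction $\OO(\log(1/\varepsilon))$ times independently, and join the circuits, on disjoint inputs, by a majority circuit. The combined circuit is satisfiable if and only if more than half of its parts are. By the Chernoff bound, it gives the correct answer with probability at least $1-\varepsilon$. The standard reductions from circuits to \textsc{3-SAT} and from \textsc{3-SAT} to \textsc{Vertex Cover}~\cite{GJ} produce a graph whose number of vertices and edges is linear in the size of the circuit. We output this instance together with an identity matrix.
\end{proof}

\section{Conclusion}

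We have given randomized compressions of size $\tO(k^3)$ for \vclp and \asat, and of size $\tO(k^{5/2})$ for \oct. These bounds fall short of the quadratic lower bound known for deterministic compression~\cite{DvM}, and we do not know whether they are optimal.

The gap consists of two factors of $\sqrt r$. The first comes from Lemma~\ref{lem:sinks}, which uses dimension $\tO(r^{3/2})$ when there are $r^2$ pairs. Proving that lemma in dimension $\tO(r)$ would give size $\tO(k^{5/2})$ for all of these problems. The second comes from balancing long arcs against short arcs in Section~\ref{sec:enc}, and it is present already for \oct. We leave the following question open: does \vclp admit a compression of size $k^{2+o(1)}$?

\end{document}
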